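\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage{fullpage}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{EL-Shellability of Renner Monoids and the Rank of the Unit Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Renner monoid attached to any irreducible representation of a semisimple group is EL-shellable, and so is that of any normal reductive monoid with finite class group. We show that all reductive monoids with a given unit group $G$ have EL-shellable Renner monoids if and only if $G$ is semisimple or has rank at most four.
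\vspace{.2cm}

\noindent
\textbf{Keywords:} Renner monoid, Bruhat-Chevalley-Renner order, EL-shellability, convex polytope.\\
\noindent
\textbf{MSC: 05E45, 20M32, 52B22}
\end{abstract}

\section{\textbf{Introduction}}

Let $P$ be a finite graded poset whose covering relations carry labels from a totally ordered set. A saturated chain is \emph{increasing} if its labels weakly increase from bottom to top. The labeling is an \emph{EL-labeling} if
\begin{enumerate}
\item[(1)] each interval of $P$ has exactly one increasing maximal chain;
\item[(2)] this chain lexicographically precedes the other maximal chains of the interval.
\end{enumerate}
A bounded poset with such a labeling is \emph{EL-shellable}. The notion is due to Bj\"orner \cite{Bjorner80}, who showed that it makes the order complex of every interval shellable.

Let $M$ be a \emph{reductive monoid}, that is, an irreducible complex affine algebraic monoid whose unit group $G$ is reductive. Fix a maximal torus and a Borel subgroup $T\subseteq B\subseteq G$. The $B\times B$-orbits in $M$ are indexed by the \emph{Renner monoid} $R=\overline{N_G(T)}/T$, see \cite{Renner86}. It carries the \emph{Bruhat-Chevalley-Renner order}
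\[
\sigma\le\theta\iff B\sigma B\subseteq\overline{B\theta B}.
\]
For the monoid of $n\times n$ matrices, $R$ is the rook monoid. Can \cite{Can} proved that the rook monoid is EL-shellable, and he expected the same for every normal reductive monoid \cite[Section 2.1]{Can}. We extend his theorem to all Lie types and all highest weights, and we determine the unit groups for which his expectation is correct.

Section~\ref{S:background} fixes notation and recalls earlier work. In Section~\ref{S:labeling} we build a labeling of $R$ from data on the much smaller lattice of $G\times G$-orbits. In Section~\ref{S:proofs} we show that it is an EL-labeling, and we obtain our first main result. Recall that $M$ is \emph{$\mathcal J$-irreducible} if it has a zero and a unique minimal nonzero $G\times G$-orbit.

\begin{Theorem}\label{T:positive}
The Renner monoid of $M$ is EL-shellable in each of the following cases.
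\begin{enumerate}
\item[(a)] $M$ is $\mathcal J$-irreducible, or $M$ is the closure of
\[
\{c_1\varrho_1(g)\oplus\dots\oplus c_k\varrho_k(g):\ c_i\in\C^*,\ g\in G_0\}
\]
for irreducible representations $\varrho_1,\dots,\varrho_k$ of a connected semisimple group $G_0$.
\item[(b)] Every irreducible component of $M\setminus G$ is the zero set of a regular function on $M$. This holds if $M$ is normal with finite divisor class group, or if $M\setminus G$ is irreducible.
\item[(c)] The lattice of $G\times G$-orbits of $M$ has length at most four. This holds if $\dim T\le4$.
\end{enumerate}
\end{Theorem}

Part (a) with $k=1$ contains Can's theorem, which we do not use, as well as its symplectic and orthogonal analogues. Part (b) contains Vinberg's enveloping monoids. In Section~\ref{S:five} we show that the bound in (c) is sharp, whatever the root system. This gives our second main result.

\begin{Theorem}\label{T:classification}
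Let $G$ be a connected reductive group. The Renner monoids of all reductive monoids with unit group $G$ are EL-shellable if and only if $G$ is semisimple or $\dim T\le4$. Every other $G$ is the unit group of a normal reductive monoid with zero whose Renner monoid is not EL-shellable.
\end{Theorem}

\section{\textbf{Background}}\label{S:background}

\subsection{Reductive monoids and their cones}

Let $W$ be the Weyl group, $S$ the set of simple reflections, $\Phi\supseteq\Phi^+$ the roots and positive roots, and $\alpha_s$ ($s\in S$) the simple roots. For $K\subseteq S$, we write $W_K$ for the parabolic subgroup, $w_K$ for its longest element, $\Phi_K$ for its root system, and $W^K$ for the shortest representatives of $W/W_K$. Put $w_0=w_S$. In $V=X(T)\otimes\R$, let $\cC$ be the cone generated by the characters that extend to $\overline T$. The following facts are standard, see \cite{Putcha88,Renner05,Vinberg}.

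\begin{enumerate}
\item[(M1)] The cone $\cC$ is rational, polyhedral, full-dimensional and $W$-stable. Every such cone comes from a normal reductive monoid with unit group $G$ \cite[Theorem 5.4]{Renner05}. The monoid has a zero if and only if $\cC$ contains no line.
\item[(M2)] For an idempotent $e\in\overline T$, the characters $\chi$ of $\overline T$ with $\chi(e)\ne0$ generate a face $F_e$ of $\cC$. This identifies the lattice of idempotents with the face lattice. The \emph{cross section lattice} $\Lambda=\{e: Be=eBe\}$ consists of the faces whose relative interiors meet the closed dominant chamber. It meets each $W$-orbit of faces once, it is graded by $\dim F_e$, and $e\mapsto GeG$ identifies it with the closure order on $G\times G$-orbits.
\item[(M3)] For $e\in\Lambda$, put $I(e)=\{s\in S: se=es\ne e\}$ and $J(e)=\{s\in S: se=es=e\}$. Then $s\in I(e)\cup J(e)$ if and only if $sF_e=F_e$, and $s\in J(e)$ if and only if $s$ fixes $F_e$ pointwise. The groups $W_{I(e)}$ and $W_{J(e)}$ commute. If $e\le f$, then $I(e)\subseteq I(f)$ and $J(e)\supseteq J(f)$.
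\end{enumerate}

We abbreviate $W(e)=W_{I(e)\cup J(e)}$ and $\Phi(e)=\Phi_{I(e)\cup J(e)}$. The order on $R$ was described by Pennell, Putcha and Renner; see also \cite[Section 3]{CHW}.

\begin{Theorem}[\cite{PPR97}]\label{T:PPR}
Each element of $R$ is uniquely of the form $xey^{-1}$ with $e\in\Lambda$, $x\in W^{J(e)}$ and $y\in W^{I(e)\cup J(e)}$. For two elements in this form, $xey^{-1}\le x'fy'^{-1}$ if and only if $e\le f$ and there is $w\in W(f)W(e)$ with $x\le x'w$ and $y'w\le y$.
\end{Theorem}

\subsection{Lexicographic shellability}

We call a labeling a \emph{strict EL-labeling} if each interval $[a,b]$ with $a<b$ has exactly one increasing maximal chain, and the first label of this chain is smaller than the label of every other cover $a\lessdot c\le b$. By induction on length, such a labeling is an EL-labeling.

Lexicographic shellability of Weyl groups goes back to Edelman, Proctor, Bj\"orner and Wachs, and Dyer \cite{Edelman81,Proctor82,BW82,Dyer93}. For Renner monoids, Putcha \cite{Putcha02} showed that each orbit $WeW$ is a retract of a lexicographically shellable poset. Chen and Dyer \cite{CD03} realized the $B\times B$-orbits of a wonderful group compactification inside a larger Coxeter group. This gives EL-labelings of the intervals not containing zero in Theorem~\ref{T:positive}(a) when $k=1$ and the highest weight is regular. He and Xie \cite{HX} recently used that embedding to prove CL-shellability for the totally nonnegative cells of the wonderful compactification. Can's labeling has been extended to rook placements on partition shapes by Bingham and D\'iaz Morera \cite{BD}.

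\subsection{The Weyl group}

We use the subword and lifting properties of the Bruhat order freely, as well as the fact that the projection $W\to W^K$ preserves order \cite[Chapter 2]{BB}. A cover in $W$ has the form $z\lessdot zs_\beta$ with $\beta\in\Phi^+$ and $z\beta>0$. We call $\beta$ its \emph{root}. The lifting property gives, for $s\in S$,
\begin{equation}\label{E:lift}
z\lessdot z',\quad zs>z,\quad z's<z'\quad\Longrightarrow\quad z'=zs.
\end{equation}

An \emph{inversion set} is a set $N(w)=\{\beta\in\Phi^+:w^{-1}\beta<0\}$. If $\ell(ab)=\ell(a)+\ell(b)$, then $N(ab)=N(a)\sqcup aN(b)$. For $K\subseteq S$ and $x\in W$, the set
\[
\Psi(K,x)=\{\beta\in\Phi_K^+:\ x\beta>0\}
\]
is an inversion set, since it equals $N(a^{-1}w_K)$ when $x\in W^Ka$ with $a\in W_K$. A \emph{reflection order} is a total order on $\Phi^+$ whose initial segments are all inversion sets. Reflection orders correspond to maximal chains in the weak order, so any chain of inversion sets can be refined to a reflection order.

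\begin{Theorem}[\cite{Dyer93}]\label{T:Dyer}
For any reflection order, labeling each cover by its root is a strict EL-labeling of $W$.
\end{Theorem}

\begin{Lemma}\label{L:inversion}
Let $z\lessdot z'$ have root $\gamma$, and let $\Psi$ be an inversion set with $\gamma\notin\Psi$. If $z'\Psi\subseteq-\Phi^+$, then $z\Psi\subseteq-\Phi^+$.
\end{Lemma}

\begin{proof}
We use induction on $|\Psi|$. If $\Psi\neq\emptyset$, it contains a simple root $\alpha_s$. Then $z's<z'$ and $\gamma\ne\alpha_s$, so $zs<z$ by \eqref{E:lift}. Hence $zs\lessdot z's$, with root $s\gamma$. Apply the induction hypothesis to this cover and the inversion set $s(\Psi\setminus\{\alpha_s\})$.
\end{proof}

\subsection{Perfectly centered cones}

Let $\cC$ be any polyhedral cone in a Euclidean space. For a vector $v$ and a face $F$, let $v_F$ be the orthogonal projection of $v$ to $\spn F$. We call $v$ a \emph{center} of $\cC$ if $v_F$ lies in the relative interior of $F$ for every face $F$. This is the conical form of the notion of a perfectly centered polytope \cite{Broadie,FW}, and part (3) below is the conical form of Broadie's result on polars. For $F\lessdot F'$, let $n(F,F')\in\spn F'$ be the unit normal to $F$ that points into $F'$.

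\begin{Lemma}\label{L:center}
Let $v$ be a center of $\cC$.
\begin{enumerate}
\item[(1)] If $n=n(F,F')$, then $v_{F'}-v_F=\langle v,n\rangle n$ and $\langle v,n\rangle>0$.
\item[(2)] For faces $F\subseteq H$, the form $\langle v_H-v_F,\cdot\rangle$ vanishes on $F$ and is positive on $H\setminus F$.
\item[(3)] The vector $v$ is a center of the dual cone $\cC^\vee$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In (1) the identity is clear, and $\langle v,n\rangle=\langle v_{F'},n\rangle>0$. Modulo $\spn F$, the cone $H$ is generated by the vectors $n=n(F,F')$ with $F'\subseteq H$. Since $\langle v_H-v_F,n\rangle=\langle v,n\rangle$, we get (2). The face $\cC^\vee\cap F^\perp$ spans $F^\perp$, and the projection of $v$ to $F^\perp$ is $v-v_F$. By (2), this vector is positive on $\cC\setminus F$, so it lies in the relative interior of that face.
\end{proof}

\section{\textbf{An EL-labeling of $R$}}\label{S:labeling}

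A \emph{schedule} for $M$ consists of a strict EL-labeling $t$ of $\Lambda$ by real numbers, together with numbers $\tau_s(e)\in[-\infty,+\infty]$ for $s\in S$ and $e\in\Lambda$, such that
\begin{enumerate}
\item[(S1)] $\tau_s(e)=-\infty$ exactly when $s\in I(e)$, and $\tau_s(e)=+\infty$ exactly when $s\in J(e)$;
\item[(S2)] if $e\lessdot f$, then $\tau_s(e)$ and $\tau_s(f)$ are both smaller than $t(e,f)$, or both larger.
\end{enumerate}

\begin{Example}
For $n\times n$ matrices, $\Lambda$ is a chain $e_0<\dots<e_n$, with $I(e_k)=\{s_i:i<k\}$ and $J(e_k)=\{s_i:i>k\}$. A schedule is given by $t(e_{k-1},e_k)=k$ and $\tau_{s_k}(e_k)=k+\frac12$.
\end{Example}

Fix a schedule. For $e\in\Lambda$, $x\in W^{J(e)}$ and $\beta\in\Phi^+$, put
\[
\tau(x,e,\beta)=
\begin{cases}
\max\{\tau_s(e):\ \alpha_s\text{ occurs in }\beta\}&\text{if }x\beta>0,\\
+\infty&\text{if }x\beta<0.
\end{cases}
\]
This number is $-\infty$ exactly on $\Psi(I(e),x)$. It is $+\infty$ on the remaining positive roots of $\Phi(e)$, which form the set
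\[
Z(x,e)=\Phi^+_{J(e)}\cup\{\beta\in\Phi^+_{I(e)}:\ x\beta<0\}.
\]
Our labels lie in $\varGamma=[-\infty,+\infty]\times\Z$, ordered lexicographically. The second coordinate breaks ties.

\begin{Lemma}\label{L:ties}
There are integers $k(x,e,\beta)$, with $-|\Phi^+|<k(x,e,\beta)\le|\Phi^+|$, such that the pairs $L(x,e,\beta)=(\tau(x,e,\beta),k(x,e,\beta))$ have the following properties.
\begin{enumerate}
\item[(1)] The maps $L(x,e,\cdot)$ and $k(x,e,\cdot)$ are injective and induce the same order on $\Phi^+$. It is a reflection order with $Z(x,e)$ as a final segment.
\item[(2)] $L(xa,e,a^{-1}\beta)=L(x,e,\beta)$ for $a\in W_{I(e)}$ and $\beta\in\Phi^+\setminus\Phi(e)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $I=I(e)$ and $J=J(e)$. The set $W^J$ is a union of cosets $xW_I$. Let $x$ be the longest element of one of them. We have $\Phi^+\setminus\Phi(e)=N(d)$ for $d=w_{I\cup J}w_0$. For real $c$, the sets
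\[
\{\beta:\tau(x,e,\beta)\le c\}=\Psi(\{s:\tau_s(e)\le c\},x)
\]
form a chain of inversion sets inside $N(d)$. So we can list $N(d)$ as $\beta_1,\dots,\beta_m$ in such a way that all initial segments are inversion sets and $\tau(x,e,\beta_i)$ weakly increases.

Let $a\in W_I$. Then $N(a^{-1})=\Psi(I,xa)$. If $N(d')\subseteq N(d)$, then $d'$ is shortest in $W_Id'$, so $N(a^{-1}d')=N(a^{-1})\sqcup a^{-1}N(d')$. Hence some reflection order lists first $\Psi(I,xa)$, then $a^{-1}\beta_1,\dots,a^{-1}\beta_m$, and then the remaining roots, which form $Z(xa,e)$. The roots $\beta_i$ and $a^{-1}\beta_i$ have the same coefficients outside $I$, so $\tau(xa,e,a^{-1}\beta_i)=\tau(x,e,\beta_i)$. Thus $\tau(xa,e,\cdot)$ weakly increases along this order. Let $k(xa,e,\cdot)$ number the roots consecutively in this order, starting from $1-\ell(a)$. Then $a^{-1}\beta_i$ receives the number $i$, which gives (2).
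\end{proof}

Give $W\times\Lambda\times W$ the product order. For a triple $p=(x,e,z)$ and $a\in W$, put
\[
\pi(p)=xez^{-1}w_0\in R,\qquad \rho(p)=\ell(x)+\dim F_e+\ell(z),\qquad pa=(xa,e,za).
\]
Note that $\pi(pa)=\pi(p)$ for $a\in W_{I(e)}$. A triple with $x,z\in W^{J(e)}$ is called \emph{reduced} if $z\Psi(I(e),x)\subseteq-\Phi^+$, and \emph{standard} if $z\Phi^+_{I(e)}\subseteq-\Phi^+$. By Theorem~\ref{T:PPR}, each element $xey^{-1}$ of $R$ comes from exactly one standard triple, namely $(x,e,w_0yw_{J(e)})$. The left orbit $W\pi(x,e,z)$ determines, and is determined by, the pair $(e,zW(e))$.

We will see that every cover $\pi(p)\lessdot\pi(p')$ in $R$ has one of the following descriptions, with $p=(x,e,z)$.
\begin{enumerate}
\item[] \emph{Type 1:} $p'=(x,f,z)$ with $e\lessdot f$, and $p,p'$ are reduced.
\item[] \emph{Type 2:} $p'=(x,e,zs_\beta)$ with $z\lessdot zs_\beta$ and $\beta\in\Phi^+\setminus\Phi(e)$, and $p,p'$ are reduced.
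\item[] \emph{Type 3:} $p'=(xs_\beta,e,z)$ with $x\lessdot xs_\beta$ and $\beta\in\Phi^+$, and $p,p'$ are standard.
\end{enumerate}
We define
\begin{equation}\label{E:label}
\cL(\pi(p),\pi(p'))=
\begin{cases}
(t(e,f),0)&\text{in type 1},\\
L(x,e,\beta)&\text{in type 2},\\
(+\infty,\ k(1,e,\beta)+|\Phi|)&\text{in type 3}.
\end{cases}
\end{equation}
The labels of type 3 are larger than all labels of types 1 and 2.

\begin{Theorem}\label{T:schedule}
For every schedule, $\cL$ is a well-defined EL-labeling of $R$.
\end{Theorem}

\begin{Theorem}\label{T:centered}
If $\cC$ has a $W$-fixed center for some $W$-invariant inner product on $V$, then $M$ has a schedule.
\end{Theorem}

\section{\textbf{Proofs}}\label{S:proofs}

\subsection{From a schedule to an EL-labeling}

Our first lemma holds for every reductive monoid.

\begin{Lemma}\label{L:order}
Let $p=(x,e,z)$ be reduced, and let $q=(x',f,z')$ be standard.
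\begin{enumerate}
\item[(1)] There is $a\in W_{I(e)}$ such that $pa$ is standard and $\rho(pa)=\rho(p)$.
\item[(2)] For $a\in W_{I(f)}$ we have $\rho(qa)\le\rho(q)$. Equality holds if and only if $\ell(x'a)=\ell(x')+\ell(a)$, and then $qa$ is reduced.
\item[(3)] $\pi(p)\le\pi(q)$ if and only if $p\le qa$ for some $a\in W_{I(f)}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Call $p\mapsto ps$ a \emph{move} if $s\in I(e)$ shortens exactly one of $x$ and $z$. Moves are reversible and preserve $\pi$ and $\rho$. They also preserve reducedness, because $s$ permutes $\Phi^+_{I(e)}\setminus\{\alpha_s\}$ and fixes $\Phi_{J(e)}$ pointwise. If $zs>z$ with $s\in I(e)$, then reducedness gives $xs<x$. So moves can lengthen $z$ until the triple is standard, which proves (1). For (2), we have $\ell(z'a)=\ell(z')-\ell(a)$. In the case of equality, a reduced word for $a$ is a sequence of moves from $q$ to $qa$.

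In (3), both conditions imply $e\le f$, so we assume this. Then $W(f)W(e)=W_{I(f)}W_{J(e)}$. Suppose first that $p$ is standard, and write $z=w_0yw_{J(e)}$ and $z'=w_0y'w_{J(f)}$. Let $a\in W_{I(f)}$. For $b\in W_{J(e)}$, the inequality $x\le x'ab$ is equivalent to $x\le x'a$. The inequality $y'ab\le y$ holds for some such $b$ if and only if $y'aw_{J(f)}\le yw_{J(e)}$, that is, $z\le z'a$. So (3) follows from Theorem~\ref{T:PPR} in this case.

It remains to see that the second condition in (3) is preserved by a move $p\mapsto ps$. Let $p\le qa=(u,f,v)$. By symmetry, assume $xs>x$ and $zs<z$. If $us<u$, then $xs\le u$, so $ps\le qa$. If $us>u$, then $xs\le us$ and $zs\le vs$, so $ps\le qas$.
\end{proof}

It follows that $\pi$ preserves order on reduced triples, and that their ranks $\rho$ define a strictly increasing function on $R$. We call $\sigma<\theta$ a \emph{step} if $\rho(\theta)=\rho(\sigma)+1$. Steps are covers. The converse will come out of the proof of Theorem~\ref{T:schedule}.

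\begin{Lemma}\label{L:steps}
Every step $\sigma<\theta$ has exactly one of the three types, and its label is well defined. In types 1 and 2, one may take for $p$ any reduced triple with $\pi(p)=\sigma$.
\end{Lemma}

\begin{proof}
If $\theta\in W\sigma$, then the standard triples are $(x,e,z)$ and $(x',e,z)$. For $a\in W_{I(e)}$, the inequality $z\le za$ forces $a=1$. So $W\sigma$ is ordered like $W^{J(e)}$, and the step has type 3.

Otherwise, let $p$ be reduced with $\pi(p)=\sigma$, and let $q$ be the standard triple of $\theta$. By Lemma~\ref{L:order}, we have $p<qa$ for some $a$, and $\rho(qa)\le\rho(p)+1$. Hence $qa$ is reduced and covers $p$. As the left orbit changes, the step has type 1 or 2. By Lemma~\ref{L:order}(1), two reduced triples of the same element differ by an element of $W_{I(e)}$, which can be read from their first coordinates. So two descriptions of a step of type 2 have the form $p\lessdot p'$ and $pa\lessdot p'a$. They give the same label by Lemma~\ref{L:ties}(2).
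\end{proof}

\begin{Lemma}\label{L:product}
Let $x\in W^{J(e)}$ and $(x,e,z)<(x,f,z')$. In the interval of triples between them, label $(x,g,\zeta)\lessdot(x,g',\zeta)$ by $(t(g,g'),0)$, and $(x,g,\zeta)\lessdot(x,g,\zeta s_\beta)$ by $L(x,g,\beta)$.
\begin{enumerate}
\item[(1)] There is exactly one increasing maximal chain. Its first label is smaller than the label of every other cover of $(x,e,z)$ in the interval.
\item[(2)] If both endpoints are reduced, then all triples on this chain are reduced. The chain then consists of covers of types 1 and 2, followed by covers with $g=f$ and $\beta\in\Phi_{I(f)}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The middle coordinates of an increasing chain must run through the increasing chain $e=g_0\lessdot\dots\lessdot g_m=f$ of $\Lambda$. Let $t_i=t(g_{i-1},g_i)$. By (S2), neither $\tau(x,g_{i-1},\cdot)$ nor $\tau(x,g_i,\cdot)$ takes the value $t_i$, and
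\[
\Psi_i:=\{\beta:\tau(x,g_{i-1},\beta)<t_i\}=\{\beta:\tau(x,g_i,\beta)<t_i\}.
\]
Put $\Psi_0=\emptyset$ and $\Psi_{m+1}=\Phi^+$. Then $\Psi_i\subseteq\Psi_{i+1}$ are initial segments of the order given by $L(x,g_i,\cdot)$. List $\Psi_{i+1}\setminus\Psi_i$ in that order, for $i=0,\dots,m$ in turn. Each initial segment of the resulting order $\prec$ is an initial segment of some reflection order, so $\prec$ is itself a reflection order.

A chain over $g_0,\dots,g_m$ is increasing if and only if its roots increase under $\prec$ and those used at $g_i$ lie in $\Psi_{i+1}\setminus\Psi_i$. So increasing chains correspond bijectively to $\prec$-increasing chains of $[z,z']$. By Theorem~\ref{T:Dyer} there is exactly one. If some atom of $[z,z']$ has its root in $\Psi_1$, then the chain starts with the least such root. Otherwise all these roots have labels above $(t_1,0)$, and the chain starts with $g_0\lessdot g_1$. In both cases the first label is strictly the smallest. This proves (1).

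For (2), suppose that a root of $\Psi(I(g),x)$ is used at $g$. Its label has first coordinate $-\infty$, hence so does the first label of the chain. Then the chain starts with $z\lessdot zs_\beta$ for some $\beta\in\Psi(I(e),x)$. This is impossible, since $z\beta<0$. We can therefore descend along the chain from the top, using Lemma~\ref{L:inversion} and the monotonicity of $I$. We get $\zeta\Psi(I(g),x)\subseteq-\Phi^+$ for each of its triples $(x,g,\zeta)$.

If a root of $Z(x,g)$ is used at $g$, then $g=f$ and all later roots lie in $Z(x,f)$. This final part of the chain lies in one coset of $W_{I(f)}\times W_{J(f)}$, and the coset is ordered as the product. Since $z'\in W^{J(f)}$, only roots of $\Phi_{I(f)}$ occur there. In particular, no root of $\Phi_{J(g)}$ is ever used at $g$. Ascending from the bottom, we get $\zeta\in W^{J(g)}$ throughout, by \eqref{E:lift} and the monotonicity of $J$. This proves (2).
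\end{proof}

\begin{proof}[Proof of Theorem \ref{T:schedule}]
Let $\sigma<\theta$ have standard triples $p=(x,e,z)$ and $q=(x',f,z')$. By Lemma~\ref{L:order}(3),
\begin{equation}\label{E:monotone}
e\le f\quad\text{and}\quad z\le z'.
\end{equation}
An \emph{approach} is an increasing chain of steps of types 1 and 2, possibly of length zero, from $\sigma$ to an element of $W\theta$.

\emph{There is at most one approach.} By Lemma~\ref{L:steps}, an approach lifts to a chain of reduced triples from $p$ to some $(x,f,\zeta)$ with $\zeta\in z'W_{I(f)}$. If $\zeta\ne z'$, append the increasing chain from $(x,f,\zeta)$ to $(x,f,z')$. Its first root $\beta$ lies in $\Phi^+_{I(f)}$ and satisfies $\zeta\beta>0$. Reducedness gives $x\beta<0$, so $\beta$ lies in the final segment $Z(x,f)$. The whole chain is therefore the increasing chain of $[p,(x,f,z')]$. The approach is recovered from it by deleting the covers at $f$ with roots in $\Phi_{I(f)}$.

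\emph{There is an approach whose last element is at most $\theta$.} Choose $a\in W_{I(f)}$ with $p\le qa$. By the subword property, $x=x''b$ with $x''\le x'$, $b\le a$ and $\ell(x)=\ell(x'')+\ell(b)$. Since $x\in W^{J(f)}$ and $b\in W_{I(f)}$, the triple $q''=(x'',f,z')$ is standard. By Lemma~\ref{L:order}(2), $q''b=(x,f,z'b)$ is reduced. Also $z\le z'a\le z'b$, so $p\le q''b$. Lemma~\ref{L:product}(2) now gives an approach with last element $\nu\le\pi(q'')\le\theta$.

An increasing chain of steps from $\sigma$ to $\theta$ is the same as the approach followed by an increasing chain of steps of type 3 from $\nu$ to $\theta$. The orbit $W\theta$ is ordered like $W^{J(f)}$, and it is labeled by a reflection order that ends with $Z(1,f)=\Phi^+_{J(f)}$. For this order, the increasing chain of $W$ between two elements of $W^{J(f)}$ uses no root of $\Phi_{J(f)}$. Otherwise it would end by ascending, inside a coset of $W_{J(f)}$, to the shortest element of that coset. By \eqref{E:lift}, the chain stays in $W^{J(f)}$. So there is exactly one increasing chain of steps from $\sigma$ to $\theta$. In particular, every cover is a step, and $\cL$ is well defined.

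It remains to compare first labels. If $\sigma\in W\theta$, then $[\sigma,\theta]\subseteq W\theta$ by \eqref{E:monotone}, and Theorem~\ref{T:Dyer} applies. Otherwise the approach has positive length, and its first label is below all labels of type 3. A step $\sigma<\sigma'\le\theta$ of type 1 or 2 lifts to a cover $p\lessdot p'$ with the same first coordinate, and $p'\le(x,f,z')$ by Lemma~\ref{L:order}(3). By Lemma~\ref{L:product}(1), the first step of the approach has strictly the smallest label among these. Thus $\cL$ is a strict EL-labeling.
\end{proof}

\subsection{From a center to a schedule}

\begin{proof}[Proof of Theorem \ref{T:centered}]
Let $v$ be the $W$-fixed center. Choose $u$ in the open dominant chamber, and label the whole face lattice of $\cC$ by
\[
t(F,F')=-\frac{\langle u,n(F,F')\rangle}{\langle v,n(F,F')\rangle}.
\]
This is the value of $r$ for which $u+rv$ has the same projection to $\spn F$ and to $\spn F'$. The normals of two consecutive covers are orthogonal, so we can choose $u$ such that consecutive covers always have different labels.

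\emph{The labeling $t$ is a strict EL-labeling.} Let $F=F_0\lessdot\dots\lessdot F_m=H$ have labels $t_1,\dots,t_m$. Let a bar denote projection to $F^\perp\cap\spn H$. The normals of the chain are an orthonormal basis of this space, so $\bar u=-\sum_it_i(v_{F_i}-v_{F_{i-1}})$. Summation by parts gives
\begin{align}
\bar u+t_m\bar v&=\sum_{i=1}^{m-1}(t_{i+1}-t_i)(v_{F_i}-v_F),\label{E:last}\\
\bar u+t_1\bar v&=-\sum_{i=1}^{m-1}(t_{i+1}-t_i)(v_H-v_{F_i}).\label{E:first}
\end{align}
The cone $\bar H$ is pointed with face lattice $[F,H]$, and $v_{F_i}-v_F$ lies in the relative interior of $\bar F_i$. As the chain varies, the cones generated by the vectors $v_{F_i}-v_F$, $0<i<m$, are the maximal cones of a barycentric subdivision of $\partial\bar H$. By \eqref{E:last}, the line $\bar u+\R\bar v$ meets such a cone if and only if the chain is increasing, and then it meets its relative interior. The line meets $\partial\bar H$ exactly once, because $\bar v$ is interior to $\bar H$. So exactly one chain is increasing. For this chain, let $F'\ne F_1$ be another atom of $[F,H]$. By \eqref{E:first} and Lemma~\ref{L:center}(2), we have $\langle u+t_1v,n(F,F')\rangle<0$. This says that $t_1<t(F,F')$.

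\emph{The labeling restricts to $\Lambda$.} If the relative interior of a face $F$ meets $\alpha_s^\perp$, then $sF=F$ and $\langle v_F,\alpha_s\rangle=0$. Otherwise it lies on one side of $\alpha_s^\perp$. Hence $F\in\Lambda$ if and only if $v_F$ is dominant.

Let $F,H\in\Lambda$, and suppose that the increasing chain of $[F,H]$ has $\langle v_{F_1},\alpha_s\rangle<0$ for some $s$. Then $\langle\cdot,\alpha_s\rangle\le0$ on $F_1$, so $\langle v_F,\alpha_s\rangle=0$ and $sF=F$. Since $v_H$ is dominant and $F_1\subseteq H$, the relative interior of $H$ meets $\alpha_s^\perp$, so $sH=H$. Thus $sF_1$ is also an atom of $[F,H]$. The normal $n=n(F,F_1)$ satisfies $\langle n,\alpha_s\rangle<0$ by Lemma~\ref{L:center}(1). So $\langle u,sn\rangle>\langle u,n\rangle$, while $\langle v,sn\rangle=\langle v,n\rangle$. This gives $t(F,sF_1)<t(F,F_1)$, a contradiction. Hence $F_1\in\Lambda$, and by induction the whole chain lies in $\Lambda$.

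\emph{The numbers $\tau_s(e)$.} Let $0<\kappa<1$. For $e\in\Lambda$ and $s\in S$, consider the affine function
\[
\varphi_{s,e}(r)=\langle(u+rv)_{F_e},\alpha_s\rangle-\kappa\langle u,\alpha_s\rangle.
\]
If $s\in I(e)$, then $\alpha_s\in\spn F_e$. As $\langle v,\alpha_s\rangle=0$, the function is a positive constant, and we put $\tau_s(e)=-\infty$. If $s\in J(e)$, it is a negative constant, and we put $\tau_s(e)=+\infty$. Otherwise its slope $\langle v_{F_e},\alpha_s\rangle$ is positive, and we let $\tau_s(e)$ be its zero. In all cases $\varphi_{s,e}(r)$ has the sign of $r-\tau_s(e)$. For $e\lessdot f$, the functions $\varphi_{s,e}$ and $\varphi_{s,f}$ agree at $r=t(e,f)$. For all but finitely many $\kappa$, none of these common values is zero. This gives (S2).
\end{proof}

\subsection{The three families}

\begin{Lemma}\label{L:orbits}
Let $W$ act on a real vector space $U$ as a finite reflection group. Let $\mu_1,\dots,\mu_k\in U$ have linearly independent $W$-averages. Then the cone generated by $W\mu_1\cup\dots\cup W\mu_k$ has a $W$-fixed center for some invariant inner product.
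\end{Lemma}

\begin{proof}
Write $U=U^W\oplus U'$ with $U'$ stable, and let $m_i\in U^W$ be the averages. Give $U^W$ an inner product that makes the $m_i$ orthonormal, give $U'$ a fixed invariant inner product multiplied by $\delta>0$, and take the orthogonal sum. Put $v=\sum m_i$.

Let $F$ be a face, cut out by a linear form $h$ that is nonnegative on the cone. If $F\cap W\mu_i$ is nonempty, then it is the set where $h$ is minimal on $W\mu_i$. For a reflection group, this set is a single orbit of the stabilizer $W_h$. Let $b_i$ be its average. The vector $v_F\in\spn F$ is fixed by $W_h$, so averaging shows that $v_F=\sum c_jb_j$. The coefficients satisfy
\[
\sum_j\langle b_i,b_j\rangle c_j=\langle b_i,v\rangle=1.
\]
The $b_i$ do not depend on $\delta$, and their Gram matrix tends to the identity as $\delta\to0$. So for small $\delta$ all $c_j$ are positive, for every face $F$. Then $v_F$ is a positive combination of all the generators in $F$, so it lies in the relative interior of $F$.
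\end{proof}

\begin{proof}[Proof of Theorem \ref{T:positive}]
By Theorem~\ref{T:schedule}, it suffices to find a schedule.

(a) If $M$ is $\mathcal J$-irreducible, then $\cC$ is pointed and its rays form one $W$-orbit. So $\cC$ is generated by an orbit $W\mu$ with nonzero average. In the second case, $\cC$ is generated by the orbits of the highest weights of the $k$ summands. These weights restrict to the coordinate characters of the central torus $(\C^*)^k$, so their averages are independent. In both cases Lemma~\ref{L:orbits} and Theorem~\ref{T:centered} apply.

(b) Let $e_1,\dots,e_k$ be the coatoms of $\Lambda$, so that the components of $M\setminus G$ are the $\overline{Ge_jG}$. A function with zero set $\overline{Ge_jG}$ is invertible on $G$. By Rosenlicht's theorem it is a scalar multiple of a character $\chi_j$ of $G$. Then $\chi_j\in\cC\cap V^W$, and $\chi_j\in F_{e_i}$ if and only if $i\ne j$. The dual cone of $\cC$ in $V^*$ is generated by the orbits of the linear forms $h_i$ that define the facets $F_{e_i}$. Since $h_i(\chi_j)\ne0$ exactly when $i=j$, their averages are independent. By Lemmas~\ref{L:orbits} and~\ref{L:center}(3), Theorem~\ref{T:centered} applies.

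(c) Choose a $W$-stable decomposition $V=V_0\oplus V_1$, where $V_0$ is the largest subspace in $\cC$. Then $\dim V_1$ is the length of $\Lambda$, and we may assume $V_1\ne0$. The cone $\cC\cap V_1$ is the cone over a $W$-stable polytope $Q$ of dimension $d\le3$.

There is a combinatorially equivalent polytope $Q'\subset\R^d$ with two properties. All of its combinatorial automorphisms are induced by orthogonal maps, and the foot of the perpendicular from $0$ to the affine hull of any nonempty face lies in the relative interior of that face. For $d\le2$, take a regular polytope. For $d=3$, we use the Koebe-Andreev-Thurston theorem in the form of \cite[Theorem 4.13]{Ziegler95}. It gives a realization whose edges are tangent to the unit sphere, with $0$ the barycenter of the points of tangency, in which every combinatorial symmetry is an isometry. The foot on an edge is then its point of tangency, and the foot on a facet is the center of its inscribed circle.

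Now $W$ acts orthogonally on $V'=V_0\oplus\R^d\oplus\R$. It preserves the cone $\cC'=V_0\oplus\R_{\ge0}(Q'\times\{1\})$, and $(0,0,1)$ is a fixed center of $\cC'$. Send the vertex barycenter $b_A$ of each nonempty face $A$ of $Q$ to that of the corresponding face of $Q'\times\{1\}$. Extend this linearly over the cones $\R b_Q+\sum\R_{\ge0}b_{A_i}$, where $(A_i)$ runs over the chains of proper faces, and by the identity on $V_0$. We obtain an equivariant homeomorphism $V\to V'$ that maps faces of $\cC$ onto faces of $\cC'$. Comparing fixed sets, we see that each $s\in S$ acts on $V'$ as a reflection, and that the two sides of its mirror in $V$ go to the two sides of its mirror in $V'$. So the dominant chamber is carried to the chamber bounded by these mirrors, and $\Lambda$, $I$, $J$ are obtained from $\cC'$ by the rules in (M2) and (M3). The proof of Theorem~\ref{T:centered} uses nothing else about $\cC$. Applied to $\cC'$, it gives a schedule for $M$.
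\end{proof}

\section{\textbf{Unit groups of rank at least five}}\label{S:five}

We first find a counting obstruction in the boundary of a $4$-polytope. Then we construct a polytope where it occurs, and we place it in a Weyl chamber.

\begin{Proposition}\label{P:obstruction}
Let $Q$ be a $4$-polytope. Let $X$ be a set of vertices such that each edge with an end in $X$ lies in exactly three $2$-faces. Let $D_1,\dots,D_N$ be facets with all vertices in $X$, no two of which share an edge. Let $\mathcal I$ be the poset of all faces, including $\emptyset$, of the facets that meet $X$. If $\mathcal I$ has an EL-labeling $\lambda$, then
\[
\sum_{i=1}^N\bigl(f_1(D_i)-2f_2(D_i)\bigr)\le2|X|,
\]
where $f_j$ is the number of $j$-dimensional faces.
\end{Proposition}

\begin{proof}
Call a chain $a\lessdot b\lessdot c$ an \emph{ascent} if it is increasing, and a \emph{descent} otherwise. Each interval of length two contains one of each.

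Fix $v\in X$. The vertex figure at $v$ is a simple $3$-polytope. Its vertices are the edges $E\ni v$, and its edges are the $2$-faces $F\ni v$. Orient $F$ towards $E$ when $(v,E,F)$ is an ascent. Call $E$ \emph{extreme at $v$} if it is a source or a sink of this graph. For a facet $D\ni v$, a sink of the corresponding polygon extends to an increasing chain of $[v,D]$. So each polygon has at most one sink, and hence at most one source. If the graph has $n$ vertices, there are $n/2+2$ polygons, so they have at most $n+4$ sinks and sources in total. An extreme $E$ contributes three to this total, and any other $E$ contributes one. Thus at most two edges are extreme at $v$.

For an edge $E\in\mathcal I$, name its ends $E^-$ and $E^+$ so that $(\emptyset,E^-,E)$ is the ascent. Call $E$ \emph{extreme in a $2$-face $F\in\mathcal I$} if $(E^-,E,F)$ is an ascent or $(E^+,E,F)$ is a descent. This means that $E$ lies on a maximal chain of $[\emptyset,F]$ with two ascents or with two descents. In each of the two positions, exactly half of the maximal chains have an ascent. Since exactly one chain has two ascents, exactly one has two descents. Thus at most two edges are extreme in $F$.

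If the inequality fails, then some edge $E$ of some $D_i$ is extreme neither at its ends nor in the two $2$-faces $F_1,F_2$ of $D_i$ that contain it. For $j=1,2$, the chain $(E^-,E,F_j)$ is then a descent, and $(E^+,E,F_j)$ is an ascent. Let $F_3$ be the third $2$-face containing $E$. As $E$ is not extreme at its ends, $(E^-,E,F_3)$ is an ascent and $(E^+,E,F_3)$ is a descent. We reach the contradiction
\[
\lambda(E^-,E)\le\lambda(E,F_3)<\lambda(E^+,E)\le\lambda(E,F_1)<\lambda(E^-,E).\qedhere
\]
\end{proof}

A hexagonal prism has $f_1-2f_2=18-16=2$. So we look for a configuration with more prisms than points. For $1\le j\le12$, let $c^j=(j,j^2,\omega_j)$, where $\omega_j=0$ for $j\in\{1,4,5,8,9,12\}$ and $\omega_j=1$ otherwise. At each of the two heights, these points form a hexagon whose lower edges have slopes $5,9,13,17,21$ and whose upper edge has slope $13$. The two hexagons have the same normal fan, so the convex hull $P$ of the points $c^j$ is combinatorially a hexagonal prism.

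Call a subset $Y$ of a finite set $X\subset\Q^4$ \emph{exposed from below} if some rational affine function with positive fourth coefficient vanishes on $Y$ and is positive on $X\setminus Y$. The next construction was suggested by Ziegler's projected products of polygons \cite{Ziegler04}.

\begin{Lemma}\label{L:configuration}
For every $r\ge0$ there is a set $X\subset\Q^4$ of $12^r$ points with $r\,12^{r-1}$ distinguished subsets, called cells, such that the following hold.
\begin{enumerate}
\item[(1)] Each cell is the image of $\{c^1,\dots,c^{12}\}$ under an injective affine map, and it is exposed from below. Two cells share at most one point.
\item[(2)] Each $x\in X$ has $x_1>0$ and is the only minimizer on $X$ of $x'\mapsto x'_2-2x_1x'_1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $r=0$, take the point $(1,0,0,0)$. Given $X$, define $y=y(c,x)$ for $c\in\R^3$ and $x\in\R^4$ by
\begin{align*}
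y_1&=c_1+\eps x_1+\delta x_3,& y_3&=x_2+2\eps c_3x_1,\\
y_2&=c_2+2\eps c_1x_1+\eps^2x_2+\delta(2c_1-\tfrac12)x_3+\delta^2x_4,& y_4&=-x_1-\eps c_3.
\end{align*}
This map is affine in each of $c$ and $x$. The new set consists of the points $y(c^j,x)$ with $x\in X$. Its cells are the sets $\{y(c^j,x):1\le j\le12\}$ for $x\in X$, and the sets $y(c^j,Y)$ for each $j$ and each old cell $Y$. We choose a small rational $\eps>0$, and then a much smaller rational $\delta>0$. The strict inequalities below are finite in number, so those that hold at $\delta=0$ persist.

Let $y=y(c^j,x)$ and $y'=y(c^{j'},x')$. At $\delta=0$ we have
\[
y_2'-2y_1y_1'+y_1^2=(y_1'-y_1)^2+\eps^2\bigl(x_2'-(x_1')^2\bigr).
\]
For $j'=j$ this equals $\eps^2(x_2'-2x_1x_1'+x_1^2)$, which is smallest only at $x'=x$. For $j'\ne j$ it tends to $(j'-j)^2\ge1$ as $\eps\to0$. Also $y_1>0$. This proves (2) and shows that the points $y(c^j,x)$ are distinct. Hence there are $(r+1)12^r$ cells, and any two share at most one point.

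Fix $x\in X$. The map $c\mapsto y(c,x)$ is injective, and
\[
y_3'+2x_1y_4'=x_2'-2x_1x_1'+2\eps\,\omega_{j'}(x_1'-x_1).
\]
The right side does not depend on $j'$ when $x'=x$, and by (2) it is strictly larger when $x'\ne x$. Since $x_1>0$, the cell of $x$ is exposed from below.

Now fix $j$, and consider the following affine functions of $y$:
\begin{align*}
\xi_1&=-y_4-\eps\omega_j,&\xi_3&=y_1-j-\eps\xi_1,\\
\xi_2&=y_3-2\eps\omega_j\xi_1,&\xi_4&=y_2-j^2-2\eps j\xi_1-\eps^2\xi_2-(2j-\tfrac12)\xi_3.
\end{align*}
At $y(c^j,x)$, the functions $\xi_1,\dots,\xi_4$ take the values $x_1,x_2,\delta x_3,\delta^2x_4$. So $x\mapsto y(c^j,x)$ is injective. Let an old cell $Y$ be exposed by $h=x_4+a_3x_3+a_2x_2+a_1x_1+a_0$, and put
\[
h'=\xi_4+\delta a_3\xi_3+\delta^2(a_2\xi_2+a_1\xi_1+a_0).
\]
Then $h'(y(c^j,x))=\delta^2h(x)$. At $\delta=0$, the fourth coefficient of $h'$ is $\eps/2-2\eps^3\omega_j>0$. At $\eps=\delta=0$, its value at $y(c^{j'},x')$ is $(j'-j)(j'-j+\frac12)$, which is positive for $j'\ne j$. So $h'$ exposes $y(c^j,Y)$ from below.
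\end{proof}

\begin{Lemma}\label{L:polytope}
There are a rational polytope $Q\subset\R^4$, a set $X$ and facets $D_1,\dots,D_N$ as in Proposition~\ref{P:obstruction} for which $\mathcal I$ has no EL-labeling. Moreover, each facet that meets $X$ is defined by an inequality $h\ge0$ with positive fourth coefficient.
\end{Lemma}

\begin{proof}
Take $X$ from Lemma~\ref{L:configuration} with $r=13$, and let the prisms $D_i$ be the convex hulls of the cells. For each prism $D$, let $h_D$ expose its vertex set from below. For each $2$-face $F$ of $D$, choose a rational affine function $k_F$ that vanishes on $F$ and is positive on $D\setminus F$. For small rational $\eps>0$, the function $h_F=h_D+\eps k_F$ exposes the vertex set of $F$ from below. Let $Q$ be the part of a large rational cube, with $X$ in its interior, on which all $h_D$ and $h_F$ are nonnegative.

Then $Q$ is a $4$-polytope containing $X$, and $Q\cap\{h_D=0\}=D$. So the prisms are facets, and the points of $X$ are vertices. Suppose that an edge $E$ has both ends in $X$. The defining functions that vanish on $E$ all belong to one prism $D$, because two cells share at most one point. Then $E$ is an edge of $D$, and exactly three defining functions vanish on it. So $E$ lies in exactly three facets, or equivalently in exactly three $2$-faces.

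Suppose that an edge $[v,w]$ with $v\in X$ and $w\notin X$ lies in more than three facets. Let $h$ be the sum of the defining functions that vanish on it, and let $k$ be a rational affine function with $k(v)=0<k(w)$. Add the inequality $h-\eps k\ge0$, for a new small rational $\eps>0$. Its fourth coefficient is positive. It is an equality at $v$, fails at $w$, and holds strictly at all other vertices. So it changes neither the prisms nor the vertex figures at the other points of $X$. In the vertex figure at $v$, it replaces one vertex of degree greater than three by vertices of degree three. After finitely many such cuts, $Q$ satisfies the hypotheses of Proposition~\ref{P:obstruction}. Finally,
\[
\sum_i\bigl(f_1(D_i)-2f_2(D_i)\bigr)=26\cdot12^{12}>24\cdot12^{12}=2|X|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:classification}]
If $G$ is semisimple, then $M=G$ and $R=W$, so Theorem~\ref{T:Dyer} applies. If $\dim T\le4$, then Theorem~\ref{T:positive}(c) applies.

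Suppose that $G$ is not semisimple and that $n=\dim T\ge5$. There is a nonzero rational $W$-invariant linear form on $V$. Let $A$ be the hyperplane where it equals $1$, and choose a rational point $o\in A$ in the open dominant chamber. As $o$ is a vertex of the convex hull of $Wo$, there are rational affine coordinates $y_1,\dots,y_{n-1}$ on $A$, with origin $o$, such that $y_4(wo)>0$ for all $w\ne1$.

Place the polytope $Q$ of Lemma~\ref{L:polytope} in the first four coordinates. Enlarge it to a full-dimensional polytope in $A$ by adjoining the translates of a rational interior point of $Q$ by the remaining unit vectors. Let $Q_\delta$ be the result of multiplying the fourth coordinate by $\delta^2$ and all others by $\delta$. For small rational $\delta>0$, it lies in the open chamber. Suppose that a facet of $Q$ meeting $X$ is defined by $y_4+a_1y_1+a_2y_2+a_3y_3+a_0\ge0$. Its image is the face of $Q_\delta$ defined by
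\[
y_4+\delta(a_1y_1+a_2y_2+a_3y_3)+\delta^2a_0\ge0.
\]
For small $\delta$, this inequality is strict on $wQ_\delta$ for all $w\ne1$. So the image is a face of the convex hull of $WQ_\delta$.

Let $\cC$ be the cone over this convex hull. By (M1), it belongs to a normal reductive monoid with zero and with unit group $G$. Passing to cones identifies $\mathcal I$ with a lower order ideal of the face lattice of $\cC$. Apart from the origin, these faces lie in the open chamber. So each $f\in\mathcal I$ belongs to $\Lambda$ and has $I(f)=\emptyset$, and $(1,f,1)$ is a standard triple. By Lemma~\ref{L:order}(3), the elements below $\pi(1,f,1)$ are exactly the $\pi(1,e,1)$ with $e\le f$. Thus $\mathcal I$ is isomorphic to a lower order ideal of $R$. An EL-labeling of $R$ would restrict to one of $\mathcal I$, contrary to Lemma~\ref{L:polytope}.
\end{proof}

\section{\textbf{Final remarks}}

Theorem~\ref{T:classification} remains true if labels may come from a partially ordered set. Only the last display in the proof of Proposition~\ref{P:obstruction} uses a total order. The faces $F_1$ and $F_3$ there lie in a common facet $D$, so the lexicographic condition in $[E,D]$ makes $\lambda(E,F_1)$ and $\lambda(E,F_3)$ comparable. If $\lambda(E,F_1)\le\lambda(E,F_3)$, then $(E^+,E,F_3)$ is an ascent. In the other case $(E^-,E,F_1)$ is an ascent. Both conclusions contradict the choice of $E$.

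The obstruction is not topological. For a torus of rank five, the Renner monoid constructed above is the face lattice of the $4$-polytope $Q$, and all of its open intervals are spheres.

\begin{Remark}
In rank at least five, Theorem~\ref{T:schedule} gives a sufficient condition for an individual Renner monoid to be EL-shellable. We do not know whether the existence of a schedule is also necessary.
\end{Remark}

\end{document}
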